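\documentclass[11pt,oneside,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate,geometry,hyperref}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{Definition}{Definition}[section]
\newtheorem{Example}[Definition]{Example}
\theoremstyle{plain}
\newtheorem{Theorem}[Definition]{Theorem}
\newtheorem*{MainTheorem}{Main Theorem}
\newtheorem{Proposition}[Definition]{Proposition}
\newtheorem{Corollary}[Definition]{Corollary}
\newtheorem{Lemma}[Definition]{Lemma}
\newtheorem{Problem}[Definition]{Problem}
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\si}{\sigma}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\K}{\Bbbk}
\newcommand{\CB}{\mathcal{B}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CR}{\mathcal{R}}
\newcommand{\CV}{\mathcal{V}}
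\newcommand{\Fd}{\mathfrak{d}}
\newcommand{\Fn}{\mathfrak{n}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Hom}{Hom}

\title[Morita classification of twisted generalized Weyl algebras]{Morita classification of twisted generalized Weyl algebras over polynomial rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We classify twisted generalized Weyl algebras over polynomial rings in characteristic zero, with automorphisms given by shifts, up to ungraded Morita equivalence. The classification holds in every rank and for all values of the parameters, under a nondegeneracy condition. The algebras need not be noetherian, and they include all noncommutative Kleinian fiber products with nonzero shift and nonconstant defining data. The complete invariant is the pattern of regions into which the higher spin $6$-vertex configurations cut the grading lattice. As a consequence, two such algebras that are isomorphic or Morita equivalent are graded Morita equivalent after a change of basis of the lattice. They need not be graded isomorphic. The proof makes the two grading tori commute inside a $p$-adic completion.
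\end{abstract}
\maketitle

\section{Introduction and motivation}

Bavula's \emph{generalized Weyl algebras} (GWAs) \cite{Bav} include the Weyl algebras and the noncommutative Kleinian singularities of type $A$ \cite{Hod93}. Mazorchuk and Turowska \cite{MT} enlarged this class to the \emph{twisted generalized Weyl algebras} (TGWAs), whose raising operators need not commute. Among the TGWAs over polynomial rings are certain primitive quotients of $U(\mathfrak{sl}_{n+1})$ and $U(\mathfrak{sp}_{2n})$ \cite{HS}, and Hartwig's noncommutative Kleinian fiber products \cite{Har}.

A TGWA of rank $n$ is $\Z^n$-graded. Hartwig and Rosso \cite{HR} classified the TGWAs over polynomial rings with shift automorphisms up to graded isomorphism, in terms of vertex configurations. They point out that the problem without the grading had been studied only for special families. The grading is not canonical: the generators are locally ad-nilpotent, and their exponentials move it.

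The ungraded questions have a long history in rank one. Bavula and Jordan \cite{BJ} solved the isomorphism problem. The Morita problem was raised by Hodges \cite{Hod92,Hod93} and studied by Richard and Solotar \cite{RS}. Shipman \cite{Shi} treated its graded version. Tikaradze \cite{Tik} settled it for generic parameters, using generators of the automorphism group and the description of ideals by quiver varieties; see also \cite{MC}. We know of no such descriptions for TGWAs of higher rank, which can fail to be noetherian (Example \ref{ex:fiber}).

\begin{Problem}\label{prob}
Let $\K$ be an algebraically closed field of characteristic zero and $R=\K[u_1,\ldots,u_m]$. Let $\al\in M_{m\times n}(\K)$ have columns $\al_i$, and let $t_1,\ldots,t_n\in R$ be nonzero polynomials with
\begin{equation}\label{eq:binary}
t_i(u-\tfrac{\al_j}{2})\,t_j(u-\tfrac{\al_i}{2})=t_i(u+\tfrac{\al_j}{2})\,t_j(u+\tfrac{\al_i}{2})\qquad(i\ne j).
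\end{equation}
When do two pairs $(\al,t)$ and $(\al',t')$ define Morita equivalent $\K$-algebras?
\end{Problem}

We solve this problem for \emph{admissible} pairs. These are the pairs satisfying:
\begin{enumerate}
\item[(A1)] $\al$ has rank $m\ge1$, and no nonzero translation of $\K^m$ fixes all the $t_i$;
\item[(A2)] either $n=m$, or $n=m+1$ and every cycle in the graph of $(\al,t)$ passes through all its vertices.
\end{enumerate}
The graph has vertices $1,\ldots,n$, and one edge from $i$ to $j$ for each lattice path in a configuration with index set $\{i,j\}$ (Section \ref{sec:heights}). If $n\le2$, then (A2) follows from (A1). Neither condition asks the parameters to be generic.

The answer is the Main Theorem in Section \ref{sec:main}. The configurations cut $\Z^n$ into regions, and \emph{two admissible TGWAs are Morita equivalent if and only if their regions can be matched} in the sense of Definition \ref{def:matching}. A matching produces a graded equivalence. So the ungraded algebra determines its category of graded modules, up to relabeling the lattice. Example \ref{ex:letzter} shows that it does not determine the graded algebra.

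The hard direction has three steps. First we reduce modulo a prime $p$ for which all parameters lie in $\Z_p$, and recover an affine cone and its vertex from the Morita class. Next we complete $p$-adically at the vertex, where the two grading tori can be made to commute. This gives a correspondence of regions that is only $p$-periodic. Finally, two-sided ideals in characteristic zero and the median operation on $\Z^n$ show that it is a matching.

Several ingredients come from earlier work. Reduction modulo $p$ was applied to such questions in \cite{Sta,BK,Tik}, and the Poisson bracket on the center is that of \cite{BK}. The central elements modulo $p^j$ appear in \cite{SV}. For hypertoric algebras, chamber categories are due to Musson and Van den Bergh \cite{MVdB}, and their $p$-periodic version to McBreen and Webster \cite{MW}. Maximal tori were used to compare gradings on finite-dimensional algebras by Rouquier \cite{Rou}. A similar passage to equivariant isomorphisms occurs in Nagaoka's classification of hypertoric varieties \cite{Nag}.

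\subsection*{Future directions}
We do not classify these algebras up to isomorphism. By Example \ref{ex:letzter}, that would require higher rank analogs of the differential genus of a curve \cite{BW}. We also do not know whether (A2) can be dropped. We use it to control the central variables, which our completion sees only near one point.

\section{Height functions and regions}

\subsection{Height functions}\label{sec:heights}
Fix an admissible pair $(\al,t)$. Put $V=\K^m$ and $\La=\Z^n$, with standard basis $e_i$. For $\la\in\La$ write $r^\la(u)=r(u+\al\la)$, and let $\si_i(r)=r^{-e_i}$.

\begin{Definition}
The TGWA $A=\mathcal A(R,\si,t)$ is obtained from the $R$-ring with generators $X_i^\pm$ of degree $\pm e_i$ and relations
\[
X_i^\pm X_i^\mp=t_i(u\mp\tfrac{\al_i}2),\qquad X_i^\pm r=\si_i^{\pm1}(r)X_i^\pm,\qquad X_i^+X_j^-=X_j^-X_i^+\quad(i\neq j)
\]
by factoring out the largest graded ideal whose degree zero part vanishes.
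\end{Definition}

\begin{Lemma}\label{lem:height}
Let $f$ be an irreducible factor of some $t_i(u+\al\la+\al_i/2)$. Then $f$ has degree one, and it can be scaled so that $f^\la=f+\ell_f(\la)$ for a surjective homomorphism $\ell_f:\La\to\Z$. The form $\ell_f$ has either one nonzero coefficient, or two of opposite signs. There are $N_f\ge1$ and a function $h_f:\La\to\{0,\ldots,N_f\}$, depending only on $\ell_f(\la)$, such that
\begin{enumerate}[{\rm (i)}]
\item $h_f=0$ for $\ell_f\ll0$ and $h_f=N_f$ for $\ell_f\gg0$;
\item $h_f(\la+e_i)-h_f(\la)$ is zero or has the sign of $\ell_f(e_i)$;
\item $|h_f(\la+e_i)-h_f(\la)|$ is the multiplicity $m_i(\la)$ of $f$ in $t_i(u+\al\la+\al_i/2)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
By (A1), not all $\si_i$ fix $f$. By \cite[Sections 3 and 4]{HR}, $m_i\neq0$ for at most two indices $i$, and the remaining $\si_k$ fix $f$. If there are two indices $i,j$, then $\si_i^a\si_j^b$ fixes $f$ for some $(a,b)\ne(0,0)$. So the stabilizer of $f$ in $\La$ has corank one, and $f$ is invariant under a hyperplane of translations. Being irreducible, it has degree one.

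Equation \eqref{eq:binary} gives the ice rule $m_i(\la)+m_j(\la)=m_i(\la+e_j)+m_j(\la+e_i)$. Hence there is a function $h$ with increments $m_i$ in direction $e_i$, $-m_j$ in direction $e_j$, and zero in the other directions. The increments depend only on $\ell_f$ and vanish for $|\ell_f|\gg0$. So $h$ is constant on each of two half-spaces, and therefore depends only on $\ell_f$. It is monotone on coordinate lines. Take $h_f=\pm h+\text{const}$.
\end{proof}

The level curves of $h_f$ are the lattice paths of the configuration in \cite{HR}. Let $\CF$ be the set of these $f$, with one choice of sign on each $\La$-orbit. Unless stated otherwise, we choose the first nonzero coefficient of $\ell_f$ to be positive. There are finitely many orbits, and $h_{f^\la}(\mu+\la)=h_f(\mu)$. By (A1), the linear parts of the $f$ span $V^*$.

The \emph{graph} of $(\al,t)$ has $N_f$ edges from $i$ to $j$ for each orbit whose form $\ell_f$ involves the two coordinates $i$ and $j$. Two parallel edges count as a cycle.

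A \emph{path} in $\La$ has steps $\pm e_i$. Its \emph{weight} is $\prod_{f\in\CF}f^{d_f}$, where $d_f$ is the sum of all decreases of $h_f$ along it. Let $I(\la,\mu)\subseteq R$ be the ideal generated by the weights of the paths from $\la$ to $\mu$. Each weight is divisible by
\[
g(\la,\mu)=\prod_{f\in\CF}f^{\max(h_f(\la)-h_f(\mu),\,0)}.
\]
We call the quotient the \emph{excess} of the path, and write $I(\la,\mu)=g(\la,\mu)\Fd(\la,\mu)$. The ideal $\Fd(\la,\mu)$ is symmetric in $\la,\mu$ and does not depend on the choice of signs.

In the skew group ring $R\rtimes\La$, where $r\tau^\la=\tau^\la r^\la$, put $x_\la=\tau^\la g(0,\la)$.

\begin{Proposition}\label{prop:model}
For any choice of signs, $A\cong\bigoplus_\la\tau^\la I(0,\la)$. This is a subalgebra of $B=\bigoplus_\la x_\la R$.
\end{Proposition}

\begin{proof}
The product of the $x_{\pm e_i}$ along a path from $0$ to $\la$ is $\tau^\la$ times its weight. By Lemma \ref{lem:height}, $x_{-e_i}x_{e_i}$ is a scalar multiple of $t_i(u+\al_i/2)$. Every $h_f$ is monotone on both shortest paths from $0$ to $e_i-e_j$, so $x_{e_i}$ commutes with $x_{-e_j}$. Thus suitable scalar multiples of the $x_{\pm e_i}$ satisfy the defining relations. Every nonzero graded ideal of the algebra they generate with $R$ meets $R$, so this algebra is $A$.
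\end{proof}

In particular $A$ is an Ore domain with skew field of fractions $Q=\Frac(R\rtimes\La)$.

\subsection{Regions}
A \emph{flat} $F$ is the set of all $f\in\CF$ vanishing on some nonempty affine subspace of $V$. It is finite. Let $V(F)$ be its zero set, call $\operatorname{codim}V(F)$ its \emph{rank}, and put $\La_F=\bigcap_{f\in F}\ker\ell_f$. We write $\CF_v$ for the flat of a point $v$. There are finitely many $\La$-orbits of flats, because $r$ independent forms $\ell_f$ map $\La$ onto a subgroup of finite index in $\Z^r$.

\begin{Definition}
An \emph{$F$-chamber} is a nonempty fiber of $(h_f)_{f\in F}:\La\to\Z^F$. An \emph{$F$-region} is a path component of an $F$-chamber. The region containing $\la$ is denoted by $[\la]_F$, or by $[\la]_v$ if $F=\CF_v$. A region is \emph{narrow} if all $\ell_f$ with $f\in F$ are bounded on it.
\end{Definition}

Define $\Fd_F(\la,\mu)$ like $\Fd(\la,\mu)$, keeping only the factors $f\in F$ in each excess. It depends only on $[\la]_F$ and $[\mu]_F$. For $F=\CF_v$ it is homogeneous in $u-v$ and has the same localization at $v$ as $\Fd(\la,\mu)$. Two points lie in the same region exactly when they lie in the same chamber and $\Fd_F(\la,\mu)=R$.

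\begin{Lemma}\label{lem:median}
Two points of a region are joined by a path lying in that region and in the smallest coordinate box containing them. The stabilizer of an $F$-region in $\La_F$ is a saturated subgroup.
\end{Lemma}

\begin{proof}
Chambers are closed under the coordinatewise median. To see this, suppose $h_f$ is nondecreasing in coordinate $i$, nonincreasing in coordinate $j$, and independent of the others. Let $\mu$ be the median of three points. At least two of them have $i$th coordinate $\le\mu_i$, and at least two have $j$th coordinate $\ge\mu_j$. So one of them has height $\le h_f(\mu)$. Likewise one has height $\ge h_f(\mu)$.

For $\la,\mu$ in a chamber, the map $x\mapsto\operatorname{med}(\la,\mu,x)$ therefore sends paths in the chamber to paths in the chamber and the box. This proves the first claim. If $\xi\in\La_F$ and $\la+N\xi\in[\la]_F$ with $N\ge1$, take $\mu=\la+\xi$. The map sends a path from $\la$ to $\la+N\xi$ to a path from $\la$ to $\la+\xi$.
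\end{proof}

\begin{Lemma}\label{lem:separation}
Let $D_1\ne D_2$ be $F$-regions in the same chamber. Suppose they lie in the same $F_1$-region for every flat $F_1\subsetneq F$. Then:
\begin{enumerate}[{\rm (i)}]
\item $F$ is spanned by forms belonging to the edges of a cycle of the graph;
\item $D_1$ and $D_2$ belong to a finite set of $\La_F$-orbits that depends only on $F$;
\item at least one of $D_1,D_2$ is narrow.
\end{enumerate}
\end{Lemma}

\begin{proof}
Choose $\la\in D_1$ and $\mu\in D_2$ at minimal distance. After changing signs of coordinates, assume $\la_i\le\mu_i$ for all $i$. If $\la_i<\mu_i$, then $\la+e_i$ is outside the chamber. So there are $f_i\in F$ and a sign $\eta_i$ with $\eta_ih_{f_i}(\la+e_i)<\eta_ih_{f_i}(\la)$. Since $h_{f_i}(\mu)=h_{f_i}(\la)$, monotonicity gives an index $j(i)\neq i$ with $\la_{j(i)}<\mu_{j(i)}$ and
\[
\eta_i\ell_{f_i}(x)=-a_ix_i+b_ix_{j(i)},\qquad a_i,b_i>0.
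\]
Let $S$ be a cycle of the map $j$. It gives a cycle of the graph: if $|S|=2$ and the two forms coincide, then their height function takes three values, so $N_f\ge2$.

A path starting at $\la$ along which all $h_{f_i}$, $i\in S$, are constant satisfies $x_i\le\la_i$ for all $i\in S$. Indeed, the first violation would decrease some $\eta_ih_{f_i}$. So the flat spanned by these $f_i$ separates $\la$ from $\mu$, and it equals $F$. This proves (i).

Each $h_{f_i}$ changes next to $\la$. Hence all $\ell_f(\la)$, $f\in F$, are bounded in terms of $F$. The same holds for $\mu$, which proves (ii).

The set $S$ consists of the coordinates on which $F$ depends. So $x_i\le\la_i$ on $D_1$ and, symmetrically, $x_i\ge\mu_i$ on $D_2$ for $i\in S$. On the chamber, $\eta_ih_{f_i}$ is not minimal, so $a_ix_i\le b_ix_{j(i)}+C$. Going around the cycle gives $x_i\le\rho x_i+C'$, where $\rho=\prod_S b_i/a_i$. If $\rho>1$, the $x_i$ are bounded below on the chamber, and $D_1$ is narrow. If $\rho<1$, they are bounded above, and $D_2$ is narrow. If $\rho=1$, a positive combination of the $\eta_i\ell_{f_i}$ vanishes, so all of them are bounded on the chamber.
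\end{proof}

\begin{Corollary}\label{cor:delta}
Suppose $n=m+1$, and let $\delta$ generate the kernel of $\al$ on $\La$.
\begin{enumerate}[{\rm (i)}]
\item If $F$ has rank less than $m$, then every $F$-chamber is a region.
\item If $F$ has rank $m$, then the regions $D$ with $D+\delta\ne D$ are finite and of bounded diameter.
\item If the graph has no cycle, then $\tau^\delta\in A$.
\end{enumerate}
\end{Corollary}

\begin{proof}
Two regions in one chamber are separated by a minimal subflat. By Lemma \ref{lem:separation}(i) and (A2), this subflat has rank at least $n-1=m$, and it cannot exist if there is no cycle. This gives (i), and also $\Fd(0,\delta)=R$ in case (iii). For (ii), apply Lemma \ref{lem:separation} to $D$ and $D+\delta$. Then $D$ is narrow and lies in one of finitely many orbits. Its stabilizer is trivial by Lemma \ref{lem:median}, so it is finite.
\end{proof}

\section{Matchings and graded Morita equivalences}

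Let $A'$ be a second admissible TGWA. Its data carry primes.

\begin{Definition}\label{def:matching}
A \emph{matching} from $A$ to $A'$ consists of two pieces of data. The first is an isomorphism of groups $\La\cong\La'$, with an equivariant affine isomorphism $V\cong V'$, identifying $\CF$ with $\CF'$ up to signs. We then use the same signs for both algebras. The bases $(e_i)$ and $(e_i')$ need not correspond. The second is a bijection $\pi_F$ from the $F$-regions of $A$ to those of $A'$, for every flat $F$. We require:
\begin{enumerate}
\item[(M1)] $\pi_F$ preserves the heights $h_f$, $f\in F$, and the ideals $\Fd_F$;
\item[(M2)] $\pi_{F^\la}(D+\la)=\pi_F(D)+\la$, and $\pi_F[\la]_F\subseteq\pi_{F_1}[\la]_{F_1}$ whenever $F_1\subseteq F$;
\item[(M3)] the distance from $\la$ to $\pi_F[\la]_F$ is bounded independently of $F$ and $\la$.
\end{enumerate}
\end{Definition}

\begin{Theorem}\label{thm:sufficient}
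A matching gives a $\La$-graded invertible $A'$-$A$-bimodule.
\end{Theorem}

\begin{proof}
Realize both algebras in $R\rtimes\La$. Let $R_v$ be the local ring at $v\in V$. For $\la\in\La$ choose $\la_v\in\pi_{\CF_v}[\la]_v$ at bounded distance from $\la$. We claim that there is an ideal $H(\la,\mu)\subseteq R$ with
\[
H(\la,\mu)R_v=I'(\la_v,\mu)R_v\qquad\text{for all }v.
\]
Define it as the intersection of the right-hand sides. Fix $v$, and take a box for the basis $(e_i')$ containing all $\la_w$, $w\in V$. Let $s$ be a high power of the product of the finitely many $f$ such that $f(v)\ne0$ and $h'_f$ is nonconstant on the box.

By (M2), $\la_v$ and $\la_w$ lie in the same region for the flat $\CF_v\cap\CF_w$. By Lemma \ref{lem:median} they are joined within that region and the box. The factors of the weight of this path that vanish at $w$ do not vanish at $v$. Hence $s\in I'(\la_w,\la_v)R_w$ for all $w$. It follows that $sI'(\la_v,\mu)\subseteq H(\la,\mu)$, which proves the claim. In the same way there is an ideal $H^*(\mu,\la)$ with localizations $I'(\mu,\la_v)R_v$.

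By (M2), $H(\la+\xi,\mu+\xi)=H(\la,\mu)^\xi$, and likewise for $H^*$. Put
\[
P=\bigoplus_\mu\tau^\mu H(0,\mu),\qquad P^*=\bigoplus_\la\tau^\la H^*(0,\la).
\]
By (M1), $I(\la,\mu)R_v=I'(\la_v,\mu_v)R_v$. Localizing at each $v$ now shows that $P$ and $P^*$ are bimodules and that
\[
\sum_\mu H^*(\mu,\la)H(0,\mu)=I(0,\la),\qquad \sum_\la H(\la,\mu)H^*(0,\la)=I'(0,\mu).
\]
Locally, equality is attained by the term $\mu=0_v$ in the first sum, and by a term with $\la_v$ in the region of $0$ in the second. Thus $P^*P=A$ and $PP^*=A'$.
\end{proof}

\section{Reduction modulo \texorpdfstring{$p$}{p}}

From now until the Main Theorem, assume that $A$ and $A'$ are Morita equivalent over $\K$. Both are Ore domains, so an invertible bimodule has rank one. We may therefore identify $Q=Q'$ so that there are bimodules $P,P^*\subseteq Q$ with
\begin{equation}\label{eq:context}
P^*P=A,\qquad PP^*=A'.
\end{equation}

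By (A1), $\al\La$ is a lattice of rank $m$ spanning $V$. Choose coordinates on $V$ and a splitting $\La=L\oplus\Z\delta$ such that $L=\Z^m$ and $\al$ is the projection to $L$. Here $\delta=0$ if $n=m$. Put $z=\tau^\delta$. The center of $Q$ is $\K(z)$. Make the same choices for $A'$. The $e_i$ still denote the original basis.

\subsection{The choice of a prime}
Choose a finitely generated subring $S\subseteq\K$ over which the forms $f$, the bimodules and \eqref{eq:context} are defined. This involves finitely many identities, since the algebras are finitely generated and the bimodules are finitely generated on both sides. We will impose finitely many further conditions on $S$, none depending on $p$.

By Cassels' theorem \cite{Cas}, a finitely generated domain of characteristic zero embeds in $\Z_p$ for infinitely many primes $p$. Fix such an embedding of $S$, with $p$ large in terms of the two configurations. Let $\kappa=\overline{\mathbb F}_p$, let $W$ be its ring of Witt vectors, and put $K=W[1/p]$. Let $A_W$ be the $W$-algebra generated by the $u_i$ and $x_{\pm e_i}$. We keep the names $Q,P,P^*$ for the skew field over $K$ and the bimodules over $W$.

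Let $w$ be the Gauss valuation on $R_K\rtimes\La$, extended to $Q$, and define $w'$ similarly. Write the $u'_i$ and $\tau'^{\pm e'_i}$ as fractions of elements of $R\rtimes\La$, and invert their nonzero coefficients in $S$. Do the same with the roles exchanged. Then $w\ge w'$ on $A'_K$ and $w'\ge w$ on $A_K$. For $a\in A_K$ and nonzero $b\in P$, $c\in P^*$, we have $w(ba^jc)\ge w'(ba^jc)$ for all $j$. Hence $w=w'$. Let $\CO$ be the common valuation ring. A bar denotes the image in the skew field $\bar Q=\CO/p\CO$.

Let $\CF_p=\{f\in\CF\mid f(0)\in p\Z_p\}$. A flat is \emph{small} if it is contained in $\CF_p$. Since $p$ is large, independent forms $\ell_f$ stay independent modulo $p$. So every $V(F)$ has a point in $\Z_p^m$, and every flat has a small translate. Two small translates of $F$ differ by an element of $p\La+\La_F$.

\subsection{The center}
Let $B^+=R\rtimes\La$. Let $B^-$ be the skew group ring for the opposite choice of signs, spanned over $R$ by the elements $\tau^\la g(0,\la)/g(\la,0)$. Then $B=B^+\cap B^-$.

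We may assume that also $\bar B=\bar B^+\cap\bar B^-$. Indeed, suppose $f$ divides $g(0,\la)$, $f_1$ divides $g(\la,0)$, and $\bar f=\bar f_1$. Then $\ell_f=\ell_{f_1}$, and one of the two heights moves against this form. This bounds $\ell_f(\la)$ and leaves finitely many pairs $(f,f_1)$. We invert their differences in $S$.

Put $s_i=u_i^p-u_i$. The center $Z^+$ of $\bar B^+$ is generated by the $s_i$, the $\tau^{p\xi}$ and $z^{\pm1}$. For $\xi\in L$ a telescoping sum gives
\[
y_\xi:=\bar x_{p\xi}=\tau^{p\xi}\prod_{f\in\CF/\La}\ell_f(s)^{N_f\max(-\ell_f(\xi),0)}.
\]
Hence
\[
Z:=Z^+\cap Z^-=\bigoplus_{\xi\in L}y_\xi\,\kappa[s,z^{\pm1}].
\]
We have $y_\xi y_\eta=y_{\xi+\eta}$ when no $\ell_f$ has opposite signs on $\xi$ and $\eta$. So the normal domain $Z$ is generated by $s$, $z^{\pm1}$ and the $y_\xi$ for $\xi$ in a finite set independent of $p$. Moreover $Z^\pm=Z[y_{\pm\xi}^{-1}]$ if all $\ell_f(\xi)$ are positive. Thus the height one primes of $Z$ are those of $Z^+$ together with those of $Z^-$. The reduced traces of $\bar B$ lie in $Z$, so $\bar B$ is a finite $Z$-module.

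The ring $Z$ can be larger than the center of $\bar A$. The next lemma will show that it is nevertheless intrinsic.

\begin{Lemma}\label{lem:path}
Fix $\xi\in\La$. For large $p$ there is a path from some $\mu$ to $\mu+p\xi$ along which every $h_f$ with $f\in\CF_p$ is monotone.
\end{Lemma}

\begin{proof}
Here ``bounded'' means bounded independently of $p$. For each of the finitely many forms $\ell=\ell_f$, let $Y_\ell\subseteq\Z$ be the set of values of $\ell$ after which some $h_f$ with $f\in\CF_p$ and $\ell_f=\ell$ jumps. It is a union of boundedly many classes modulo $p$. Let $c\geq1$ be an upper bound for the sums $\sum_i|\xi_i\ell(e_i)|$.

If $\ell(\xi)\ne0$, call a real number $a$ \emph{critical for $\ell$} if $\ell(\mu+a\xi)\in Y_\ell$. There are boundedly many critical numbers modulo $p$. Surround each by an interval with integer ends at distance more than $c$ from it, and merge nearby intervals repeatedly. We obtain a $p$-periodic family of intervals, of length at most $r$ and at mutual distance more than $cr$. Here $r\le r_0$, with $r_0$ bounded and independent of $\mu$.

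Choose $\mu$ so that critical numbers of different forms are more than $r_0$ apart, and so that $\ell(\mu)$ is more than $cr_0$ away from $Y_\ell$ whenever $\ell(\xi)=0$. This excludes boundedly many affine hyperplanes of $\La/p\La$, so it is possible.

Outside the intervals, go from $\mu+a\xi$ to $\mu+(a+1)\xi$ by any shortest path. No height changes. An interval $[a,b]$ contains critical numbers of a single form $\ell$. Cross it by a shortest path that first takes all the steps moving $\ell$ against the sign of $\ell(\xi)$. These steps change no height, since $[a-cr,a]$ contains no critical number. The remaining steps change only heights belonging to $\ell$, and do so in the direction of $\ell(\xi)$.
\end{proof}

If $x$ is central in $\bar Q$ and $\tilde x\in\CO$ is a lift, then $\tilde x^{p^j}$ modulo $p^j$ is central and independent of the lift. This follows by induction on $j$. Denote it by $[x]_j$. It is multiplicative in $x$.

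\begin{Proposition}\label{prop:hull}
We have $Z=Z'$. For every $j$ we have $PB_WP^*=B'_W$ in $\CO/p^j\CO$.
\end{Proposition}

\begin{proof}
Call a discrete valuation ring $O\supseteq\kappa$ of $\Frac Z$ \emph{good} if $\bar AO$ is a finite $O$-module. By \eqref{eq:context}, $A$ and $A'$ have the same good rings. The localizations of $Z$ at height one primes are good. So it suffices to show that a good ring contains $Z$.

The $u_i$ are integral over $O$, so $s_i\in O$. Let $\xi$ be $\pm\delta$ or one of the finitely many generating degrees. Lemma \ref{lem:path} gives an element $\bar x_{p\xi}r\in\bar A$ such that $r^\mu$ is a product of forms $\bar f$ with $\bar f(0)\in\Fp^\times$. This element is integral over $O$.

Extend the valuation to $(\Frac Z)(u)$, a Galois extension with group $L/pL$ acting by translations. Let $v$ be the residue of $u$. After applying a translation, every $\Fp$-linear form whose value at $v$ lies in $\Fp$ vanishes at $v$. Then $r^\mu(v)\ne0$. So $r$ is a unit for some extension of the valuation, and $\bar x_{p\xi}\in O$. This proves $Z=Z'$.

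Next let $q=p^j$. We claim that $\bar A$ and the $q$th powers of elements of $Z^+$ generate $\bar B^+$. Suppose the ring they generate contains $\tau^{\pm e_i}$ for $i<k$. It then contains $\tau^{e_k}g(0,e_k)^\mu$ for all $\mu\in\sum_{i<k}\Z e_i$. A factor $f$ of $g(0,e_k)$ has $\ell_f(e_k)<0$. By our choice of signs, $\ell_f(e_i)\neq0$ for some $i<k$. As $p$ is large, these translates of $g(0,e_k)$ have no common zero over $\kappa$. So the ring contains $\tau^{e_k}$. It also contains $\tau^{-pqe_k}$, hence $\tau^{-e_k}$. The claim follows, and so does its analog for $\bar B^-$.

For a height one prime $\nu$ of $Z$, let $A_\nu\subseteq\CO/p^j\CO$ be generated by $A_W$ and the $[x]_j$ with $x\in Z_\nu$. Suppose $\nu$ comes from $Z^\pm$. Then $A_\nu$ is contained in the central localization of $B_W^\pm/p^j$ at the $[x]_j$ with $x\notin\nu$. By the claim, the two rings agree modulo $p$, so they are equal.

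If an element of $\bigcap_\nu A_\nu$ is divisible by $p^i$, with $i<j$, the residue of the quotient therefore lies in $\bar B^+\cap\bar B^-=\bar B$. Subtracting elements of $p^iB_W$ successively shows that $\bigcap_\nu A_\nu=B_W/p^j$. Finally $PA_\nu P^*\subseteq A'_\nu$ and $P^*A'_\nu P\subseteq A_\nu$, because the $[x]_j$ are central.
\end{proof}

The centers of $Q$ and $\bar Q$ have transcendence degrees $n-m$ and $n+m$. So $m=m'$ and $n=n'$. If $n=m+1$, then $z'$ is a M\"obius transform of $z$. We invert its determinant and its nonzero coefficients in $S$. Since $z'$ is a unit of $Z$, it is a scalar multiple of $z^{\pm1}$. After rescaling generators and choosing the sign of $\delta'$, we may assume $z'=z$.

\subsection{A common vertex}
Let $\Fn\subseteq Z$ be the maximal ideal generated by the $s_i$, the $y_\xi$ with $\xi\ne0$, and $z-1$.

\begin{Proposition}\label{prop:vertex}
After changing the Morita equivalence over $W$, we may assume $\Fn=\Fn'$.
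\end{Proposition}

\begin{proof}
Put $\|\xi\|=\sum_{f\in\CF/\La}N_f|\ell_f(\xi)|$. Call $\xi\in L$ \emph{free} if $\|\xi\|=1$. If a free vector exists, then $z\in A$. Indeed, if $n=m+1$ and the graph has a cycle, then the forms still span after any one lattice path is deleted, so nothing is free. Otherwise Corollary \ref{cor:delta}(iii) applies.

Call a free vector a \emph{Weyl vector} if $x_{N\xi}\in A$ for all $|N|\gg0$. We have $x_{N\xi}x_{N'\xi}=x_{(N+N')\xi}$ for $N,N'\gg0$, and $\Fd$ is symmetric. So if a free vector is not a Weyl vector, then $x_{p\xi}\notin A$ for all large primes $p$.

\emph{Step 1: translations.} Let $\xi$ be a Weyl vector, with $\ell_f(\xi)=1$. The algebra $E=\bigoplus_jx_{j\xi}\K[f]$ is a tensor factor of $B$, say $B=E\otimes B''$. It lies in $A$. To see this, note that for $N\gg0$ the elements $x_{(j+N)\xi}x_{-N\xi}$ and $x_{(j-N)\xi}x_{N\xi}$ are $x_{j\xi}$ times coprime polynomials in $f$. The first involves only forms of height $1$ at $0$, and the second only forms of height $0$.

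Replace $h_f$ by the step function $h_f^\flat$ which equals $1$ where $\ell_f\ge0$, and likewise on the orbit of $f$. This turns $E$ into the Weyl algebra $E^\flat$ generated by $\tau^\xi$ and $\tau^{-\xi}f$. Put
\[
P_0=\bigoplus_j\tau^{j\xi}\prod_{f_1\in f+\Z}f_1^{\max(h_{f_1}(0)-h^\flat_{f_1}(j\xi),\,0)}\,\K[f],
\]
and define $P_0^*$ by exchanging $h$ and $h^\flat$. Both height functions take exactly the values $0$ and $1$, so $P_0^*P_0=E$ and $P_0P_0^*=E^\flat$. Thus $A^\flat=P_0AP_0^*$ is finitely generated, is Morita equivalent to $A$, and lies between $E^\flat$ and $E^\flat\otimes B''$.

Translating the two generators of $E^\flat$ by scalars is a composite of exponentials of locally nilpotent inner derivations. So translations preserve $A^\flat$. With a suitable $S$, this holds for $A^\flat_W$ and all translations $\theta$ by elements of $W$. Such a $\theta$ preserves $w$ and $z$. Composing equivalences relates $A_W$ to $\theta(A_W)$, and hence to $\theta(A'_W)$, as in \eqref{eq:context}. We are therefore free to replace $A'$ by $\theta(A')$. On $Z$, the map $\theta$ translates $y_\xi=(\tau^\xi)^p$ and $y_{-\xi}=(\tau^{-\xi}f)^p$ by arbitrary elements of $\kappa$.

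\emph{Step 2: the Poisson bracket.} Let $\pm\xi_1,\ldots,\pm\xi_k$ be the Weyl vectors. Then $Z=Z_1\otimes\kappa[y_{\pm\xi_1},\ldots,y_{\pm\xi_k}]$, where $Z_1$ is built from the remaining orbits. This decomposition respects the bracket $\{a,b\}=p^{-1}[\tilde a,\tilde b]\bmod p$, and the second factor is symplectic. We have $\{s_i,y_\eta\}=-\eta_iy_\eta$ for $\eta\in L=\Z^m$. The bracket has degree $-2$ for the grading $\deg s_i=2$, $\deg y_\eta=\|\eta\|$, $\deg z=0$.

By \eqref{eq:context}, $\bar A$ and $\bar A'$ have the same center $Z_A\subseteq Z$. For the same reason $Z_A$ is stable under the translations. At each point of $\operatorname{Spec}Z$ with $z=1$, consider the dimension of the span of the tangent vectors $\{a,\cdot\}$, $a\in Z_A$. Let $\Sigma$ be the orbit of $\Fn$ under the translations. We claim that this dimension is $2k$ on $\Sigma$ and larger elsewhere.

At a point outside $\Sigma$, some $y_\eta\in Z_1$ with $\eta$ primitive is nonzero. For otherwise the $s$-coordinates of $Z_1$ would not all vanish. The forms $\ell_f(s)\in Z_1$ vanishing at the point would then have a common primitive null vector $\eta$, and $y_\eta y_{-\eta}$ would be nonzero. Since $s_i\in Z_A$, the dimension exceeds $2k$.

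Suppose the dimension at $\Fn$ exceeds $2k$. By the grading, some $a\in Z_A$ has a $\La$-homogeneous component $y_\eta z^jr(s)$, where $r(0)\neq0$ and $\eta$ is free but not a Weyl vector. Then $y_\eta r(s)\in\bar A$, so $\Fd(0,p\eta)$ has no zero in $\Z_p^m$. Its zero set is a union of spaces $V(F)$, and each of these meets $\Z_p^m$. Hence $x_{p\eta}\in A$, a contradiction.

The claim gives $\Sigma=\Sigma'$, so a translation moves $\Fn'$ to $\Fn$.
\end{proof}

\section{Recovering the configuration}

\subsection{Two-sided ideals}
An ideal $J$ of $A_K$ is stable under all $\ad u_i$, so it is graded by $L$. Its degree zero part lies in $R_K[z^{\pm1}]$. Let $\CV(J)\subseteq K^m$ be the zero set of this part at $z=1$. For $Y\subseteq K^m$, let $J(Y)$ be the largest ideal with $\CV(J)\supseteq Y$. Call $Y$ \emph{saturated} if $v+\al[0]_v\subseteq Y$ for all $v\in Y$. We write $J'=PJP^*$ for the corresponding ideal of $A'_K$.

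\begin{Lemma}\label{lem:ideals}
Every $\CV(J)$ is saturated. If $Y$ is saturated, then $\CV(J(Y))$ is the Zariski closure of $Y$. In that case, a polynomial that is constant on each set $v+\al[0]_v$, $v\in Y$, is central modulo $J(Y)$.
\end{Lemma}

\begin{proof}
The weight of a path from $0$ to a multiple of $\delta$ is nonzero at $v$ exactly when the path stays in $[0]_v$. For the first claim, multiply a degree zero element of $J$ on the two sides by the generators along a path in $[0]_v$ and along its reverse.

The degree zero part of $ArA$ is spanned over $R$ by weights of paths from $0$ to $\Z\delta$, multiplied by powers of $z$ and by $r^\mu$ for $\mu$ on the path. So $r\in J(Y)$ if $r$ vanishes on $Y$. For the ideal generated by $[r,X_i^\pm]$, replace $r^\mu$ by $r^\mu-r^{\mu_1}$, where $\mu,\mu_1$ are consecutive points of the path.
\end{proof}

\subsection{Making the tori commute}
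Put $\CR=W[[u,z-1]]$ and $\Delta=(pW)^m$. For $\la,\mu\in L$, let $M(\la,\mu)\subseteq\CR$ be the closed $W[[u]]$-submodule generated by the elements $z^j\cdot(\text{excess of }\omega)$, where $\omega$ is a path from $\la$ to $\mu+j\delta$.

\begin{Proposition}\label{prop:tori}
There is an affine identification $V=V'$, defined over $\Frac S$, under which $L=L'$, $\Delta=\Delta'$, and $\CF=\CF'$ up to signs. Use the same signs for both algebras. There are $pL$-stable subsets $L_1,L_1'\subseteq L$ and a $pL$-equivariant bijection $\pi:L_1\to L'_1$ such that for $\la,\mu\in L_1$:
\begin{enumerate}[{\rm (i)}]
\item $L_1+\Z\delta$ meets every region of $A$ for every small flat, and likewise for $L_1'$ and $A'$;
\item $h'_f(\pi\la)=h_f(\la)$ for $f\in\CF_p$;
\item $c_\mu c_\la^{-1}M(\la,\mu)=M'(\pi\la,\pi\mu)$ for some family of units $c_\la\in\CR^\times$;
\item for every ideal $J$ and every $v\in\Delta$, we have $v+\la\in\CV(J)$ if and only if $v+\pi\la\in\CV(J')$.
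\end{enumerate}
\end{Proposition}

\begin{proof}
\emph{Step 1: completion.} By Proposition \ref{prop:hull},
$\left(\begin{smallmatrix}B_W&B_WP^*\\PB_W&B'_W\end{smallmatrix}\right)$
defines a subring of $M_2(\CO/p^j\CO)$. Divide by the ideal generated by the $[x]_j$ with $x\in\Fn=\Fn'$, and take the inverse limit over $j$. The quotients have finite length over $W$. The first corner of the limit is
\[
\hat B=\prod_{\xi\in L}x_\xi\hat R,
\]
where $\hat R$ is the completion of $R_W[z^{\pm1}]$ at $(p,s,z-1)$. Indeed, the defining ideals are cofinal with the graded ideals generated by $p^j$ and high $p$-power powers of $s_i$, $z-1$ and the generators $x_{p\xi}$.

The ring $\hat R$ is a product of local rings indexed by $\la\in L/pL$. The corresponding idempotents $\ep_\la$ lie in the closure $\hat A$ of $A_W$. The rings $\ep_\la\hat B\ep_\la$ are local with residue field $\kappa$, and so are their closed subalgebras $\ep_\la\hat A\ep_\la$.

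Choose one $\ep_\la$ from each equivalence class of these idempotents in $\hat A$. Let $L_1$ be the union of the chosen cosets, and $\ep$ the sum of the chosen idempotents. Since the corners are local, an equivalence between two idempotents can be realized by homogeneous elements. This means that there is a path on which all $h_f$, $f\in\CF_p$, are constant. So (i) holds.

By \eqref{eq:context} and the Krull--Schmidt theorem, the chosen idempotents for $A$ and $A'$ are pairwise equivalent in the closure of
$\left(\begin{smallmatrix}A_W&P^*\\P&A'_W\end{smallmatrix}\right)$.
We obtain a continuous isomorphism
\[
\Phi:\CB=\ep\hat B\ep\longrightarrow\ep'\hat B'\ep'.
\]
It matches the chosen idempotents, fixes $z$, and carries $\ep\hat A\ep$ to $\ep'\hat A'\ep'$. For every $J$, it also matches the corners of the closures of $J\cap A_W$ and $J'\cap A'_W$.

\emph{Step 2: conjugation.} Let $G$ be the group of continuous $W$-automorphisms of $\CB$ that fix $z$ and each chosen idempotent, and preserve each of these closed subspaces. The torus $T=\Hom(L,\kappa^\times)$ acts through Teichm\"uller representatives and lies in $G$. So does the torus $T'$, transported by $\Phi$.

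The analogous group for $\CB/\operatorname{rad}^j\CB$ is a linear algebraic group over $\kappa$ in Witt coordinates \cite{Gre}, and $G$ is the inverse limit of these groups. Their images in any one of them form a descending chain of closed subgroups, which stabilizes. So $G=\varprojlim G_j$ with surjective transition maps.

Choose maximal tori $T_j\subseteq G_j$ inductively, containing the image of $T$ and such that $T_{j+1}$ maps onto $T_j$. Suppose $g_j\in G_j$ conjugates the image of $T'$ into $T_j$. A lift conjugates it into the preimage of $T_j$, which is the product of $T_{j+1}$ and the kernel. By conjugacy of maximal tori in this preimage, we can correct the lift by an element of the kernel so that it conjugates $T'$ into $T_{j+1}$. In the limit we obtain an element of $G$. After changing $\Phi$ by it, $T$ and $T'$ commute.

\emph{Step 3: the gradings agree.} Now $T'$ preserves each $T$-weight space $\CB_\xi$. The derivation $\ad(u_i\ep)$ acts on $\CB_\xi$ by the scalar $\xi_i$. So for $a\in T'$ the element $a(u_i\ep)-u_i\ep$ lies in the center of $\CB$, which is $W[[z-1]]$. This defines a homomorphism from the torsion group $T'$ to a torsion-free group, so it is zero. Hence $T'$ fixes $\CB_0$.

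For $\la,\mu\in L_1$, identify the piece $\ep_\mu\CB_{\mu-\la}\ep_\la$ with $g(\la,\mu)\CR$ by $\tau^{\mu-\la}r\ep_\la\mapsto r^\la$. Composition of pieces becomes multiplication. On each piece $T'$ acts by a homomorphism to $\CR^\times$. Its values are roots of unity of order prime to $p$, hence Teichm\"uller scalars. So every piece is homogeneous for $T'$, and by symmetry $\Phi$ maps pieces onto pieces.

Products of composable pieces are nonzero. So there is a bijection $\pi:L_1\to L_1'$ such that $\Phi$ sends the piece $(\la,\mu)$ to the piece $(\pi\la,\pi\mu)$. Moreover $\pi(\la+p\xi)=\pi\la+p\gamma\xi$ for an isomorphism $\gamma:L\to L'$.

The diagonal pieces give ring isomorphisms $\CR\to\CR'$. They all equal one map $\psi$, because the left and right actions of $\CR$ on a piece coincide. Comparing $\la$ with $\la+p\xi$ gives $\psi(r^{p\xi})=\psi(r)^{p\gamma\xi}$. Thus $\psi(u)=\gamma^{-1}u'+b(z)$.

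\emph{Step 4: the forms agree.} The product of the pieces $(\la,\mu)$ and $(\mu,\la)$ is the ideal generated by $\prod_{f\in\CF_p}f^{|h_f(\la)-h_f(\mu)|}$. The forms in $\CF_p$ are pairwise nonassociate primes of $\CR$. So each $\psi(f)$ is associate to a form $f'\in\CF'_p$, and conversely. Both have primitive integral linear parts, so $\psi(f)=\pm f'$. As the linear parts span, $b$ is constant and defined over $\Frac S$.

Identify $V$ with $V'$ by $\psi$, and change the signs for $A'$ to agree with those for $A$. Then $|h_f(\la)-h_f(\mu)|=|h'_f(\pi\la)-h'_f(\pi\mu)|$. Taking $\mu=\la+p\xi$ with $\ell_f(\xi)\ll0$ gives (ii). So $g(\la,\mu)$ and $g'(\pi\la,\pi\mu)$ differ by a unit of $W[[u]]$, and $\Phi$ acts on each piece as multiplication by a unit of $\CR$. These units form a cocycle on $L_1\times L_1$, so they have the form $c_\mu c_\la^{-1}$. The part of $\hat A$ in the piece $(\la,\mu)$ is $g(\la,\mu)M(\la,\mu)$, which gives (iii). Evaluating the diagonal pieces of the ideals at $(v,1)$ gives (iv).
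\end{proof}

\subsection{Construction of the matching}
Identify $\La=\La'$ by $L=L'$ and $\delta=\delta'$. Let $F$ be a small flat. The points $v\in\Delta$ with $\CF_v=F$ are Zariski dense in $V(F)$. Setting $z=1$ in Proposition \ref{prop:tori}(iii) and completing at such a point gives
\begin{equation}\label{eq:defects}
\sum_j\Fd_F(\la,\mu+j\delta)=\sum_j\Fd'_F(\pi\la,\pi\mu+j\delta).
\end{equation}
Together with parts (i) and (ii), this shows that $\pi$ induces a height-preserving bijection of $F$-regions modulo $\Z\delta$. These bijections are compatible with inclusions of small flats.

\begin{Lemma}\label{lem:narrow}
A region is narrow if and only if the corresponding region is narrow.
\end{Lemma}

\begin{proof}
Let $D$ be narrow and correspond to $D'$. Choose $v\in\Delta$ with $\CF_v=F$ and put $J=J(v+\al D)$. By Lemma \ref{lem:ideals}, each $f\in F$ takes only integer values on $\CV(J)$. By Proposition \ref{prop:tori}(iv) and saturation, the same holds on $\CV(J')\cap(\Delta+L)$. This set contains the $p$-adic closure of $v+\al D'$. So the closure of $\ell_f(D')$ in $\Z_p$ lies in $\Z$.

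The set $\ell_f(D')$ has bounded gaps, because $D'$ is connected. If it were unbounded, finitely many translates of its closure would cover $\Z_p$. This is impossible for a countable set. The converse is symmetric.
\end{proof}

\begin{Proposition}\label{prop:square}
If $n=m$, there are bijections $\pi_F$ that satisfy {\rm (M1)} and {\rm (M2)} and preserve narrowness.
\end{Proposition}

\begin{proof}
For small $F$, let $\pi_F$ be induced by $\pi$. It satisfies (M1) by \eqref{eq:defects}. It suffices to show that $\pi_F$ commutes with $\La_F$. Then, as $\pi$ commutes with $p\La$, the $\pi_F$ extend uniquely to all flats by translation. So let $\xi\in\La_F$ and $D_1=\pi_F^{-1}(\pi_F(D)+\xi)$. We prove $D_1=D+\xi$ by induction on $F$.

Suppose $D$ is not narrow. Then neither $D_1$ nor $D+\xi$ is narrow. They lie in the same chamber, and by induction in the same region for every proper subflat. By Lemma \ref{lem:separation}(iii) they coincide.

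Suppose $D$ is narrow, with stabilizer $\La_D\subseteq\La_F$. Then $D$ is a finite union of $\La_D$-cosets, which lie in distinct $\La_F$-cosets. Let $Y=\bigcup_{\CF_v=F}(v+D)$ and $J=J(Y)$. Then $\CV(J)=V(F)+D$ is a finite disjoint union of translates of $V(F)$.

For each linear form $y$ vanishing on $\La_D$, there is therefore a polynomial $c$ with
\[
c(v+\la)=y(v)\qquad(v\in V(F),\ \la\in D).
\]
By Lemma \ref{lem:ideals}, $c$ is central modulo $J$. The Morita equivalence carries it to a central element of $A'_K/J'$. That element has degree zero, so it is represented by a polynomial $c'$. The ideals $J+(c-a)$ and $J'+(c'-a)$ correspond for all $a\in K$. By Proposition \ref{prop:tori}(iv),
\[
v+\la'\in\CV(J'),\qquad c'(v+\la')=y(v)\qquad(\la'\in\pi_FD)
\]
for all $v\in\Delta$ with $\CF_v=F$. By density this holds for all $v\in V(F)$.

Replace $v$ by $v+\xi$ and apply Proposition \ref{prop:tori}(iv) in the other direction. For $\la_1\in D_1$ we get $v+\la_1\in\CV(J)$ and $c(v+\la_1)=y(v+\xi)$. So $\la_1=\la+\xi_1$ with $\la\in D$, $\xi_1\in\La_F$ and $y(\xi_1)=y(\xi)$. This holds for every $y$, and $\La_D$ is saturated by Lemma \ref{lem:median}. Hence $\xi_1-\xi\in\La_D$ and $D_1=D+\xi$.
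\end{proof}

\begin{Proposition}\label{prop:central}
The same conclusion holds if $n=m+1$.
\end{Proposition}

\begin{proof}
If $F$ has rank less than $m$, its regions are its chambers, by Corollary \ref{cor:delta}. We match them by their heights. Then (M1) follows from \eqref{eq:defects} for a small translate, and (M2) is automatic. It remains to treat one small flat $F=\CF_v$ in each orbit of flats of rank $m$. Here $\La_F=\Z\delta$. We must lift the bijection modulo $\Z\delta$ to a $\delta$-equivariant bijection preserving $\Fd_F$.

Fix $\la,\mu\in L_1$ and a degree $N$. Let $U_j$ be the part of $\Fd_F(\la,\mu+j\delta)$ of degree $N$ in $u-v$. A path through a $\delta$-stable region can be modified to end at any $\mu+j\delta$ without changing the factors of its excess that lie in $F$. So such paths contribute the same subspace $U_\infty$ to every $U_j$. A path whose excess has at most $N$ factors in $F$ visits boundedly many regions. By Corollary \ref{cor:delta}(ii), $U_j=U_\infty$ for $|j|\gg0$.

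Put $b_\la=c_\la(v,z)$ and $b=b_\mu/b_\la$. Take closed $K$-spans in $K[[u-v,z-1]]$ in Proposition \ref{prop:tori}(iii), and compare lowest terms in $u-v$. This gives
\[
b\cdot\Big(U_\infty[[z-1]]+\sum_jU_jz^j\Big)=U'_\infty[[z-1]]+\sum_jU'_jz^j.
\]
The largest $K[[z-1]]$-submodules of the two sides agree, so $U_\infty=U'_\infty$. Multiplication by $b$ then identifies the finite-dimensional spaces $\bigoplus_j(U_j/U_\infty)z^j$ and $\bigoplus_j(U'_j/U_\infty)z^j$. If they are zero, all $U_j$ and $U'_j$ are equal. Otherwise $b$ and $b^{-1}$ are Laurent polynomials. Then $b\in K^\times z^k$ for some $k$, and $U'_{j+k}=U_j$.

Choose integers $j_\la$ such that $j_\mu-j_\la=k$ whenever $b_\mu/b_\la\in K^\times z^k$. In both cases, and in every degree,
\[
\Fd_F(\la,\mu+j\delta)=\Fd'_F\big(\pi\la+j_\la\delta,\ \pi\mu+(j+j_\mu)\delta\big).
\]
So $\pi_F[\la+j\delta]_F=[\pi\la+(j+j_\la)\delta]_F$ is the required bijection. It preserves narrowness by Lemma \ref{lem:narrow}.
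\end{proof}

\begin{Lemma}\label{lem:bounded}
Bijections that satisfy {\rm (M1)} and {\rm (M2)} and preserve narrowness in both directions also satisfy {\rm (M3)}.
\end{Lemma}

\begin{proof}
Let $F_0\subseteq F$ be flats and $\la'\in\pi_{F_0}[\la]_{F_0}$. Let $\xi_k\in\La_{F_0}$ satisfy $|\ell_f(\xi_k)|\to\infty$ for all $f\in F\setminus F_0$. We claim that
\begin{equation}\label{eq:far}
\la'+\xi_k\in\pi_F[\la+\xi_k]_F\qquad\text{for }k\gg0.
\end{equation}
If $F=F_0$, this is (M2). Otherwise use induction on $F$. For large $k$ the two regions $[\la'+\xi_k]_F$ and $\pi_F[\la+\xi_k]_F$ of $A'$ lie in the same chamber. They also lie in the same $F_1$-region for each $F_1\subsetneq F$, by the claim for $F_0\cap F_1\subseteq F_1$.

Suppose they differ for infinitely many $k$. By Lemma \ref{lem:separation}, they then lie in finitely many $\La_F$-orbits, and one of them is narrow. So along a subsequence, either the regions $[\la'+\xi_k]_F$ of $A'$ or the regions $[\la+\xi_k]_F$ of $A$ are narrow and lie in a single $\La_F$-orbit. In both cases all $\ell_f(\xi_k)$ are bounded, a contradiction.

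Now suppose (M3) fails. There are finitely many orbits of flats, so it fails along a sequence $\la_k$ for a fixed $F$. Passing to a subsequence, each $\ell_f(\la_k)$ with $f\in F$ is either constant or tends to $\pm\infty$. The forms of the first kind make up a flat $F_0$. Then \eqref{eq:far}, with $\la=\la_1$ and $\xi_k=\la_k-\la_1$, gives a contradiction.
\end{proof}

\subsection{The classification}\label{sec:main}

\begin{MainTheorem}
Let $\K$ be an algebraically closed field of characteristic zero. Let $A$ and $A'$ be the twisted generalized Weyl algebras defined by two admissible solutions of \eqref{eq:binary}. The following are equivalent:
\begin{enumerate}[{\rm (i)}]
\item $A$ and $A'$ are Morita equivalent as ungraded $\K$-algebras;
\item for some identification of their grading groups, there is a graded invertible $A'$-$A$-bimodule over $\K$;
\item there is a matching from $A$ to $A'$.
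\end{enumerate}
In particular, {\rm (ii)} and {\rm (iii)} hold whenever $A$ and $A'$ are isomorphic $\K$-algebras.
\end{MainTheorem}

\begin{proof}
Theorem \ref{thm:sufficient} shows that (iii) implies (ii), and (ii) clearly implies (i). Assume (i). Propositions \ref{prop:tori}, \ref{prop:square} and \ref{prop:central} and Lemma \ref{lem:bounded} give a matching over $K$. The affine identification and the ideals $\Fd_F$ are defined over $\Frac S\subseteq\K$, and the flats and regions do not depend on the field. So it is a matching over $\K$.
\end{proof}

\subsection{Examples}

\begin{Example}[Noncommutative Kleinian fiber products]\label{ex:fiber}
Let $(m,n)=(1,2)$, with $\al\neq0$ and $t$ nonconstant. A nonempty flat is a single form $f$. Let $d(D_1,D_2)$ be the least number of lattice paths, counted with multiplicity, that must be crossed to go from $D_1$ to $D_2$. Then $\Fd_F(D_1,D_2)=(f^e)$, where $2e=d(D_1,D_2)-|h_f(D_1)-h_f(D_2)|$. Condition (M3) is automatic here.

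So two such algebras are Morita equivalent if and only if, after an affine substitution in $u$ identifying the shift lattices, the following holds for each $f$. The two metric spaces of regions are isometric by a map that preserves heights and takes translation by $\delta$ to translation by $\delta'$. The sign of $\delta'$ is chosen once for all $f$.

Suppose there is one orbit, with two distinct lattice paths that touch. They enclose $b\ge1$ finite regions per period. These are at distance $2$ from each other, and at distance $1$ from the two infinite regions. Hence $b$ is a complete Morita invariant, whatever the slope and shape of the paths. For instance, the algebras given by
\begin{align*}
\al&=(-1,1),& t_1&=(u-\tfrac12)(u-\tfrac32),& t_2&=t_1,\\
\al'&=(-1,2),& t'_1&=(u-\tfrac12)(u-\tfrac52),& t'_2&=u(u-1)(u-2)(u-3)
\end{align*}
both have $b=1$, so they are Morita equivalent. Both appear in \cite{Har}, the first as a quotient of the enveloping algebra of affine $\mathfrak{sl}_2$.

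These algebras are not noetherian. If $[0]_v$ is a finite region, the subalgebra $\bigoplus_jA_{j\delta}$ localizes at $v$ to the non-noetherian ring $R_v+fR_v[z^{\pm1}]$.
\end{Example}

\begin{Example}[Generalized Weyl algebras]
Let $\al$ be the identity matrix and let each $t_i\in\K[u_i]$ be nonconstant. All chambers are boxes, and all $\Fd_F$ are trivial. For each coset of $\Z$ in $\K$, list the multiplicities of the roots of $t_i$ in that coset, ordered by the roots. Two such algebras are Morita equivalent if and only if these lists agree after a permutation of the variables and substitutions $u_i\mapsto\pm u_i+c_i$. For $n=1$ and generic roots, this is the answer to Hodges' question found in \cite{Tik}.
\end{Example}

\begin{Example}[Isomorphic but not graded isomorphic]\label{ex:letzter}
Let $\K=\C$ and $\al=(4,-5)$. Let $\Gamma$ be one of the semigroups
\[
\Gamma_1=\{0,4,5,6,\ldots\},\qquad \Gamma_2=\{0,2,4,5,6,\ldots\}.
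\]
Both are stable under adding $4$ and $5$. So the indicator function of $\{\la\mid\al\la\in\Gamma\}$ is the height function, for $f=u$, of a single lattice path.

There are two regions, so $A=B$. This algebra is $\mathcal D(\C[\Gamma])[z^{\pm1}]$, where $\mathcal D$ denotes differential operators on the monomial curve and $u$ is the Euler operator. Letzter \cite{Let} proved that $\mathcal D(\C[\Gamma_1])\cong\mathcal D(\C[\Gamma_2])$; see also \cite[Section 4]{BW}. So the two TGWAs are isomorphic.

For $\al\la=\pm1$, the ideal $A_{-\la}A_\la$ has codimension $3$ in $R$ for $\Gamma_1$, and codimension $5$ for $\Gamma_2$. Thus the algebras are not graded isomorphic under any identification of the grading groups.
\end{Example}

\end{document}
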